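# Center of $U(\mathfrak n)$, an Identity for Semi-invariants, and the Cascade of Orthogonal Roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak n$ be the nilradical of a Borel subalgebra of a complex semisimple Lie algebra. By a theorem of Joseph and Kostant, $S(\mathfrak n)^{\mathfrak n}\cong\operatorname{Cent}U(\mathfrak n)$ is a polynomial ring with one generator for each root in the cascade. We give a short proof. One application of the Jacobi identity shows that distinct prime semi-invariants have distinct lowest variables, and that the roots of these variables are orthogonal. Polynomiality and multiplicity one follow with no use of Heisenberg subalgebras, localization or coadjoint orbits. The Lipsman–Wolf elements then identify these roots with the cascade and determine all the weights.

**MSC (2020) codes:** 17B35, 17B20, 17B63, 13A50.

## 1. Introduction

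**1.1.** Fix a simply connected complex semisimple group $G$ and a triangular decomposition
$$\mathfrak g=\mathfrak n_-+\mathfrak h+\mathfrak n$$
of its Lie algebra. Put $\mathfrak b=\mathfrak h+\mathfrak n$, and write $H,N,B$ for the connected subgroups belonging to $\mathfrak h,\mathfrak n,\mathfrak b$. Let $\Delta$ be the root system, $\Delta_+$ the set of roots of $\mathfrak n$, and $W$ the Weyl group, with longest element $w_o$. The Killing form and the form it induces on $\mathfrak h^*$ are both written $(\ ,\ )$. Normalize the root vectors so that $h_\varphi=[e_\varphi,e_{-\varphi}]$ satisfies $\mu(h_\varphi)=(\mu,\varphi)$ for $\mu\in\mathfrak h^*$.

The Killing form identifies $S(\mathfrak g)$ with the polynomial functions on $\mathfrak g$. The subring $S(\mathfrak n)$ then consists of the functions on $\mathfrak g/\mathfrak b\cong\mathfrak n_-$. Two orthogonal roots are *strongly orthogonal* if neither their sum nor their difference is a root. Let $m$ be the largest size of a set of pairwise strongly orthogonal roots.

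The following result is due to Dixmier [D1] in type $A$, and to Joseph [J] and Kostant [K1], [K2] in general.

**Theorem A.** *The algebra $S(\mathfrak n)^N$ is a polynomial ring on $m$ generators, and symmetrization is an algebra isomorphism from it onto $\operatorname{Cent}U(\mathfrak n)$.*

**1.2.** The *cascade* $\mathcal B\subset\Delta_+$ is produced as follows. Record the highest root of an irreducible component of $\Delta$, pass to the subsystem of roots orthogonal to it, and repeat until no roots remain. Steps in different components do not affect one another, so the recorded set $\mathcal B$ is independent of the choices. Let $\Lambda_{\mathcal B}$ be the lattice generated by $\mathcal B$, and let $\Lambda_{\rm dom}$ be the set of dominant integral weights.

A *semi-invariant* will mean a $B$-eigenvector in $S(\mathfrak n)$, that is, a nonzero $H$-weight vector in $S(\mathfrak n)^N$. It is *prime* if it is an irreducible polynomial. We prove Theorem A together with the refinements given in [K1].

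**Theorem B.**

1. *The cascade consists of $m$ strongly orthogonal roots, and $w_o=\prod_{\beta\in\mathcal B}s_\beta$.*
2. *Up to scalars there are exactly $m$ prime semi-invariants. They generate $S(\mathfrak n)^N$ freely, and their weights form a basis of $\Lambda_{\mathcal B}$.*
3. *The set of weights of $S(\mathfrak n)^N$ is $\Lambda_{\rm dom}\cap\Lambda_{\mathcal B}$, and each has multiplicity one.*
4. *A semi-invariant of weight $\sum_{\beta\in\mathcal B} b_\beta\beta$ is homogeneous of degree $\sum b_\beta$. Its restriction to the span of the $e_{-\beta}$, $\beta\in\mathcal B$, is a nonzero multiple of $\prod e_\beta^{b_\beta}$.*

**1.3.** The proofs known to us start from the cascade and the decomposition of $\mathfrak n$ into Heisenberg algebras attached to it. Joseph [J] splits these algebras off by localization; see [VP] for a related construction. Kostant [K2] uses them to compute coadjoint stabilizers and a cross-section. He obtains an open $B$-orbit $N/R\times(\mathbb C^\times)^m$ in $\mathfrak n_-$, deduces multiplicity one, and counts generators by transcendence degree. The explicit generators in [LLL] build on his theorem.

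Here all of that is replaced by the identity (2.1), which we have not seen elsewhere. Polynomiality is proved in §§2.1–2.2 before the cascade is mentioned. The cascade appears as a consequence in §3, and the open orbit in §4.

The other ingredients are borrowed, and we reprove them.

- Factoring into prime semi-invariants is as in [K2].
- Differentiating an invariant of a triangular action in its last variable is a classical device; compare [M].
- Theorem 4 is Kostant's correction [K1], [K3] of a construction of Lipsman and Wolf [LW]. The doubling argument in §3.4, for Joseph's description of the weights, is from [K1].
- The multiplicativity of symmetrization on invariants is known for every nilpotent Lie algebra [D2, 4.8.12].
- A triangular relation like (2.4) was found by Joseph (see [K2, Remark 0.2]), and the bound in §3.3 is well known.

## 2. The prime semi-invariants

**2.1.** Choose a total order $\prec$ on $\Delta_+$ in which roots of smaller height come first. For $\varphi\in\Delta_+$ let $\mathfrak a_\varphi$ be the span of the $e_\psi$ with $\psi\succeq\varphi$, and let $\partial_\varphi=\partial/\partial e_\varphi$ on $S(\mathfrak n)$. Comparing heights gives two facts:

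(a) $[\mathfrak n,\mathfrak a_\varphi]$ lies in the span of the $e_\psi$ with $\psi\succ\varphi$;

(b) $[e_\psi,e_{-\varphi}]\in\mathfrak n$ whenever $\psi\succ\varphi$.

Let $\{\ ,\ \}$ be the Poisson bracket on $S(\mathfrak g)$ extending the Lie bracket. An element of $S(\mathfrak n)^N$ Poisson commutes with all of $S(\mathfrak n)$.

**Lemma 1.** *Let $\xi,\eta\in S(\mathfrak a_\varphi)$ be semi-invariants of weights $\nu,\mu$ respectively. Then $\partial_\varphi\xi$ is zero or a semi-invariant of weight $\nu-\varphi$, and*
$$(\mu,\varphi)\,\eta\,\partial_\varphi\xi=(\nu,\varphi)\,\xi\,\partial_\varphi\eta.\tag{2.1}$$

**Proof.** For $x\in\mathfrak n$, the commutator of $\partial_\varphi$ and $\operatorname{ad}x$ is a derivation of $S(\mathfrak a_\varphi)$. It kills $\mathfrak a_\varphi$ by (a), so it is zero. This gives the first assertion. By (b),
$$\{\xi,e_{-\varphi}\}=\sum_{\psi\succeq\varphi}[e_\psi,e_{-\varphi}]\,\partial_\psi\xi\ \in\ h_\varphi\,\partial_\varphi\xi+S(\mathfrak n).$$
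Since $\eta$ commutes with $S(\mathfrak n)$, it follows that
$$\{\eta,\{\xi,e_{-\varphi}\}\}=\{\eta,h_\varphi\}\,\partial_\varphi\xi=-(\mu,\varphi)\,\eta\,\partial_\varphi\xi .$$
The left side is symmetric in $\xi$ and $\eta$, by the Jacobi identity and $\{\xi,\eta\}=0$. QED

**2.2.** The group $B$ permutes the lines spanned by the prime factors of a semi-invariant. Being connected, it fixes each of them. So the prime factors of a semi-invariant are semi-invariants.

The *lowest root* of a nonconstant $\xi\in S(\mathfrak n)$ is the smallest $\varphi$ with $\partial_\varphi\xi\ne0$.

**Theorem 2.** *Up to scalars there are finitely many prime semi-invariants $\xi_1,\dots,\xi_r$, and their lowest roots are distinct. Their weights $\mu_1,\dots,\mu_r$ are linearly independent. The algebra $S(\mathfrak n)^N$ is the polynomial ring $\mathbb C[\xi_1,\dots,\xi_r]$, and each of its weights has multiplicity one.*

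**Proof.** Let $\xi$ be a prime semi-invariant with weight $\nu$ and lowest root $\beta$. Take $\varphi=\beta$ in (2.1). The prime $\xi$ divides the right side, and it does not divide $\partial_\beta\xi$. Hence:

$(*)$ *A semi-invariant $\eta\in S(\mathfrak a_\beta)$ that is not divisible by $\xi$ has weight orthogonal to $\beta$.*

Applied to $\eta=\partial_\beta\xi$, this gives $(\nu,\beta)=(\beta,\beta)\neq0$. Thus the weight of a prime semi-invariant is never orthogonal to its lowest root. By $(*)$, every prime semi-invariant with lowest root $\beta$ is therefore a multiple of $\xi$.

We may now number the prime semi-invariants so that their lowest roots satisfy $\beta_1\succ\dots\succ\beta_r$. By $(*)$ again,
$$(\mu_i,\beta_j)=0\quad(i<j),\qquad(\mu_j,\beta_j)\ne0.\tag{2.2}$$
So the $\mu_i$ are linearly independent, and distinct monomials in the $\xi_i$ have distinct weights. Every semi-invariant is a scalar multiple of such a monomial, and the semi-invariants span $S(\mathfrak n)^N$. Hence these monomials form a basis. QED

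**2.3.** Keep this numbering. The prime factors of the semi-invariant $\partial_{\beta_j}\xi_j$ lie in $S(\mathfrak a_{\beta_j})$, and $\xi_j$ is not among them. Therefore
$$\partial_{\beta_j}\xi_j=c_j\prod_{i<j}\xi_i^{\,n_{ij}},\qquad c_j\neq0,\quad n_{ij}\in\mathbb N.\tag{2.3}$$
Taking weights,
$$\mu_j=\beta_j+\sum_{i<j}n_{ij}\mu_i.\tag{2.4}$$
So for each $j$, the sets $\{\mu_1,\dots,\mu_j\}$ and $\{\beta_1,\dots,\beta_j\}$ generate the same lattice. By (2.2), *the roots $\beta_1,\dots,\beta_r$ are mutually orthogonal.*

**Remark 1.** For $\mathfrak{sl}_4$, in matrix units, $\xi_1=e_{14}$ and $\xi_2=e_{14}e_{23}-e_{13}e_{24}$. The lowest variables are $e_{14}$ and $e_{23}$, and (2.3) reads $\partial\xi_2/\partial e_{23}=\xi_1$.

**Lemma 3.** *A semi-invariant $\xi$ of weight $\sum b_i\beta_i$ is homogeneous. Setting all variables other than the $e_{\beta_i}$ equal to zero turns it into a nonzero multiple of $\prod e_{\beta_i}^{b_i}$. In particular $\deg\xi=\sum b_i$.*

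**Proof.** Homogeneity follows from multiplicity one. The substitution is a ring homomorphism commuting with each $\partial_{\beta_j}$. By (2.3) and induction on $j$ it kills no $\xi_j$, so it does not kill $\xi$. Only one monomial in the $e_{\beta_i}$ can have the given weight. QED

**2.4.** Symmetrization $\sigma:S(\mathfrak n)\to U(\mathfrak n)$ is an isomorphism of $B$-modules. It therefore maps $S(\mathfrak n)^N$ onto $\operatorname{Cent}U(\mathfrak n)$, whose weights thus have multiplicity one. For semi-invariants $\xi,\eta$, the central elements $\sigma(\xi)\sigma(\eta)$ and $\sigma(\xi\eta)$ have the same weight, so they are proportional. Both have symbol $\xi\eta$, so they are equal. Hence $\sigma$ restricts to an algebra isomorphism
$$S(\mathfrak n)^N\cong\operatorname{Cent}U(\mathfrak n).\tag{2.5}$$

## 3. The Lipsman–Wolf elements and the cascade

**3.1.** For $\lambda\in\Lambda_{\rm dom}$ put $\lambda^*=-w_o\lambda$. Take highest weight vectors $v$ in the simple module $V_\lambda$ and $z$ in its dual; the weight of $z$ is $\lambda^*$. Define a nonzero linear form on $U(\mathfrak g)$ by $f(u)=\langle uv,z\rangle$. Let $k$ be the least integer such that $f$ is nonzero on the term $U_k$ of the standard filtration of $U(\mathfrak g)$, and put $U_{-1}=0$.

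**Theorem 4** (Lipsman–Wolf, Kostant). *The polynomial $f_{(k)}(x)=\langle x^kv,z\rangle$ on $\mathfrak g$ is a semi-invariant in $S(\mathfrak n)$ of weight $\lambda+\lambda^*$ and degree $k$.*

By Theorem 2 it is, up to a scalar, the only semi-invariant of that weight.

**Proof.** The powers $x^k$ span $U_k/U_{k-1}$, so $f_{(k)}\ne0$. For $y\in\mathfrak b$ we have
$$(x+y)^k-x^k\in U_{k-1}\mathfrak b+U_{k-1},$$
and $f$ vanishes on this space because $\mathfrak bv\subset\mathbb Cv$. Thus $f_{(k)}\in S(\mathfrak n)$. Finally, for $b\in B$,
$$f_{(k)}(\operatorname{Ad}b^{-1}x)=\langle x^k\,bv,\,bz\rangle=(\lambda+\lambda^*)(b)\,f_{(k)}(x).$$
QED

Let $E$ be the $(-1)$-eigenspace of $w_o$ in the real span of $\Delta$. It is spanned by the weights $\lambda+\lambda^*$, so Theorem 4 and (2.4) give
$$E\subset\mathbb R\beta_1+\dots+\mathbb R\beta_r.\tag{3.1}$$

**3.2.** We can now identify the lowest roots.

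**Theorem 5.** *The roots $\beta_1,\dots,\beta_r$ are strongly orthogonal and form the cascade $\mathcal B$.*

**Proof.** Let $\Delta_j$ be the system of roots orthogonal to $\beta_1,\dots,\beta_{j-1}$. We show by induction on $j$ that
$$\beta_j+\gamma\notin\Delta\quad\text{for every positive }\gamma\in\Delta_j.\tag{3.2}$$
For $i<j$, induction shows that $\beta_i+\gamma$ is not a root, so neither is $s_\gamma(\beta_i+\gamma)=\beta_i-\gamma$. Suppose that $\delta=\beta_j+\gamma$ is a root. In the equation
$$0=\{e_\gamma,\xi_j\}=\sum_{\psi\in\Delta_+}[e_\gamma,e_\psi]\,\partial_\psi\xi_j,$$
set all variables other than $e_{\beta_1},\dots,e_{\beta_{j-1}},e_\delta$ equal to zero. The factor $[e_\gamma,e_\psi]$ survives only for $\psi=\beta_j$, when it is a nonzero multiple of $e_\delta$. The factor $\partial_{\beta_j}\xi_j$ also survives, since by (2.3) and Lemma 3 it contains a monomial in $e_{\beta_1},\dots,e_{\beta_{j-1}}$. This contradiction proves (3.2).

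Taking $\gamma=\beta_l$ with $l>j$ gives strong orthogonality. Moreover, (3.2) says that $\beta_j$ is the highest root of its component of $\Delta_j$. Lastly, $\Delta_{r+1}$ is empty by (3.1), because $E$ contains the regular weight $\sum_{\varphi\in\Delta_+}\varphi$. So $\beta_1,\dots,\beta_r$ is a complete run of the procedure of §1.2. QED

**3.3.** Let $F$ be the real span of any set of mutually orthogonal roots. The product of their reflections acts as $-1$ on $F$, so each $\nu\in F$ is $W$-conjugate to $-\nu$. If $\nu'$ is the dominant conjugate of $\nu$, then $-w_o\nu'$ is also a dominant conjugate of $\nu$. Hence $\nu'\in E$. So $F$ is covered by the finitely many subspaces $wE$, $w\in W$, and $\dim F\le\dim E$.

Combining this with Theorem 5 and (3.1) gives $r\le m\le\dim E\le r$. Thus $r=m$, and $\mathcal B$ is an orthogonal basis of $E$. Since $w_o$ is an orthogonal involution, $w_o=\prod_{\beta\in\mathcal B}s_\beta$.

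Theorem A now follows from Theorem 2 and (2.5). We have also proved parts 1, 2 and 4 of Theorem B, using (2.4) and Lemma 3.

**3.4.** It remains to determine the weights. A semi-invariant is a highest weight vector in a finite-dimensional $\mathfrak g$-module $S^d(\mathfrak g)$, so its weight lies in $\Lambda_{\rm dom}\cap\Lambda_{\mathcal B}$.

Conversely, let $\nu\in\Lambda_{\rm dom}\cap\Lambda_{\mathcal B}$. By (2.4) we may write $\nu=\sum d_i\mu_i$ with $d_i\in\mathbb Z$. Since $\nu\in E$, Theorem 4 gives a semi-invariant of weight $\nu+\nu^*=2\nu$. Theorem 2 then forces $2d_i\ge0$ for all $i$. So $\prod\xi_i^{d_i}$ is a semi-invariant of weight $\nu$, and the proof of Theorem B is complete. QED

## 4. The coadjoint orbits

**4.1.** The geometry on which [K2] bases Theorem A can now be read off from Theorem B. Nothing above depends on this section.

Let $R\subset N$ be the commutative group whose Lie algebra is spanned by the $e_\beta$, $\beta\in\mathcal B$. Let $\mathfrak r_-^\times$ be the set of sums $\sum_{\beta\in\mathcal B}t_\beta e_{-\beta}$ with all $t_\beta\ne0$; it is an $H$-orbit in $\mathfrak n_-$.

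We use three standard facts. An action on an irreducible variety with no nonconstant invariant rational function has an open orbit (Rosenlicht). Orbits of solvable linear algebraic groups are affine. The complement of a nonempty affine open subset of affine space is a union of hypersurfaces.

**Theorem 6.** *The $B$-eigenvectors in the fraction field of $S(\mathfrak n)$ are the scalar multiples of the Laurent monomials in the $\xi_i$. The set $X\subset\mathfrak n_-$ where $\xi_1\cdots\xi_m\ne0$ is a $B$-orbit. Every $\tau\in\mathfrak r_-^\times$ has stabilizer $R$ in $N$, and the action map $N/R\times\mathfrak r_-^\times\to X$ is an isomorphism.*

**Proof.** A rational eigenvector in lowest terms has semi-invariant numerator and denominator, which gives the first assertion. In particular every $B$-invariant rational function is constant, so $B$ has an open orbit. Its complement is a union of $B$-stable irreducible hypersurfaces, each defined by some $\xi_i$. No $\xi_i$ vanishes at a point of the open orbit, so this orbit is $X$.

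By parts 2 and 4 of Theorem B, the map $(\xi_1,\dots,\xi_m):X\to(\mathbb C^\times)^m$ is bijective on $\mathfrak r_-^\times$. Since $X=N\cdot\mathfrak r_-^\times$, its fibres are the orbits $N\cdot\tau$. These are permuted transitively by $H$, so each has codimension $m$.

The stabilizer $N_\tau$ therefore has dimension $m$. It is connected because it is unipotent, and it contains $R$ by strong orthogonality, so it equals $R$. The action map is thus a bijective morphism of smooth irreducible complex varieties, hence an isomorphism. QED
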